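\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newcommand{\E}{{\rm e}}
\newcommand{\cL}{{\cal L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\one}{{\bf 1}}

\begin{document}

\centerline{\large\bf Exact laws for the quantum diffusion of magnetic fields}
\centerline{\large\bf in scalar and spinor QED}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
We derive the law by which the one-loop worldline action density decays with the distance $d$ from a magnetic step. Both the decay rate and the amplitude are obtained exactly, for scalar and spinor QED in $D\ge3$ dimensions. For charges of mass $m>0$, the exponential factor is $\exp(-2\sqrt3\,md)$ at every field strength, and supersymmetry suppresses the spinor density by an extra power of $d$. For $m=0$, the density falls off as $d^{-D}$ with a field-independent coefficient. The exponential law previously fitted to Monte-Carlo data therefore does not hold asymptotically. The spinor results rest on a Nicolai map for loops with fixed center of mass.
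\end{abstract}

\begin{quote}
keywords: worldline, effective action, magnetic step, Nicolai map
\end{quote}

\section*{Introduction}

The worldline formalism expresses one-loop effective actions as averages over closed particle paths; for a review, see \cite{Schubert}. Gies and Langfeld turned it into a numerical method for arbitrary backgrounds \cite{GL}, which was later applied to fermions in vortex fields \cite{LMG}, to the Casimir effect \cite{GLM} and to flux tubes \cite{MH}. Exact results for inhomogeneous magnetic fields are scarce. They mainly concern the integrated action of special profiles \cite{CDD,DH}.

The main physical result of \cite{GL} concerns the action density next to a magnetic step of height $B_0$. In three-dimensional scalar QED, this density was found to extend into the field-free region. Its dependence on the distance $d$ from the step was fitted by
\begin{equation}
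\cL\propto-\exp\bigl[-(0.7627\sqrt{B_0}+3.255\,m)\,d\bigr];\label{fit}
\end{equation}
see also \cite{GL2}. To our knowledge, this fit is still the best available description of the effect. For spinor QED in four dimensions, a qualitatively similar behavior was assumed in \cite{GL}.

Here we solve the large-distance problem analytically for both spins and all $D\geq3$. Let $\cL_0$ be the scalar density and $\cL_{1/2}$ the density of a Dirac field with $N$ components. We write $\simeq$ when the ratio of the two sides tends to one. Our main result for $m>0$ and $d\to\infty$ is
\begin{align}
\cL_0&\simeq-6R\,\Bigl(\frac{m}{4\sqrt3\,\pi d}\Bigr)^{D/2}\E^{-2\sqrt3\,md},\label{main0}\\
\cL_{1/2}&\simeq-\frac{NK}{2\sqrt3\,md}\,\Bigl(\frac{m}{4\sqrt3\,\pi d}\Bigr)^{D/2}\E^{-2\sqrt3\,md}.\label{main1}
\end{align}
The field enters only through the positive numbers $R$ and $K$. We determine them for a general profile of the field, and in closed form for the step, Eqs.~(\ref{Rstep}) and (\ref{Kstep}). For $m=0$, the decay is algebraic and independent of the field strength:
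\begin{equation}
\begin{array}{lll}
D=3:\quad&\cL_0\simeq-\dfrac{5}{128\pi\,d^3},\quad&\cL_{1/2}\simeq-\dfrac{17}{384\pi\,d^3}\quad(N=2),\\[12pt]
D=4:&\cL_0\simeq-\dfrac{221}{8064\pi^2d^4},\quad&\cL_{1/2}\simeq-\dfrac{115}{4032\pi^2d^4}\quad(N=4).
\end{array}\label{main2}
\end{equation}

Section~\ref{method} develops the tools, and Sect.~\ref{bench} tests the central identity on the constant field. The massive and massless laws are derived in Sects.~\ref{massive} and \ref{massless}. Section~\ref{concl} compares them with Eq.~(\ref{fit}) and states their limitations.

\section{The worldline approach\\ to planar magnetic fields}\label{method}

\subsection{Setup}

We absorb the charge into the field. Let $B=F_{12}$ depend only on $x\equiv x_1$, and choose the gauge $A_2=a(x)=\int_0^xB$. We always take $B$ to be piecewise continuous with $|B|\le B_{\max}$. We call the field an \emph{edge} if
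\[
B=0\ \text{ for }x<0,\qquad B\ge0,\qquad a(x)>0\ \text{ for }x>0.
\]
The step $B=B_0\theta(x)$ is an example, as are smoothed steps and slabs of finite width.

As in \cite{GL}, a loop is assigned to its center of mass, which we place at $x=-d$. Loops are periodic in the propertime $\tau$ with period $T$, and carry the weight $\exp(-\int\dot x^2/4)$. Averages are written $\la\cdots\ra$, probabilities $P$, and a bar denotes the propertime mean. In terms of unit loops,
\begin{equation}
x(\tau)=-d+\sqrt T\,y(\tau/T),\qquad \la y(t)y(0)\ra=\tfrac16-t(1-t),\quad t\in[0,1].\label{unit}
\end{equation}
The densities are \cite{GL,LMG}
\begin{equation}
\begin{Bmatrix}\cL_0\\ \cL_{1/2}\end{Bmatrix}
=-\frac1{(4\pi)^{D/2}}\int_0^\infty\frac{dT}{T^{D/2+1}}\,\E^{-m^2T}
\begin{Bmatrix}w_0\\ \frac N2w_{1/2}\end{Bmatrix},\label{L}
\end{equation}
where $w_0=1-\la W\ra$ and $w_{1/2}=\la W_{\rm spin}\ra-1$ contain the scalar and spinorial Wilson loops. We use the sign convention of \cite{GL} and, in odd dimensions, the parity-even part of the determinant. Counter-terms involving the field strength vanish in the field-free region.

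For fixed $x(\tau)$, the phase $\oint a\,dx_2$ is Gaussian with variance $2\int(a-\bar a)^2d\tau$. Averaging over $x_2$ thus gives
\begin{gather}
w_0=1-\la\E^{-\Phi}\ra,\qquad w_{1/2}=\la\E^{-\Phi}\cosh S\ra-1,\label{w}\\
\Phi=\int_0^T\bigl(a(x)-\bar a\bigr)^2d\tau,\qquad S=\int_0^TB(x)\,d\tau.\nonumber
\end{gather}

We will use the Borell--TIS inequality \cite{AT}. It states that the supremum of a bounded centered Gaussian process with variances at most $\sigma^2$ exceeds its mean by $r$ with probability at most $\E^{-r^2/2\sigma^2}$. For $M=\max y$ and any $\delta>0$, it implies
\begin{equation}
P(M>u)\le C_\delta\,\E^{-3(1-\delta)u^2}.\label{borell}
\end{equation}
Only loops that enter the field contribute to $w_0$. For an edge, therefore,
\begin{equation}
0<w_0\le P(M>u),\qquad u=d/\sqrt T.\label{bound0}
\end{equation}

\subsection{Nicolai map at fixed center of mass}\label{nicolai}

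The spinor weight contains the competing exponentials $\E^{-\Phi}$ and $\cosh S$. Their cancellation can be carried out exactly by a Nicolai map \cite{Nicolai}. Such maps are standard in supersymmetric quantum mechanics \cite{PS,CG}. The variant needed here must leave the center of mass fixed. We define
\begin{equation}
\xi=x-g,\qquad \dot g=2\bigl(\bar a-a(x)\bigr),\qquad\bar g=0.\label{map}
\end{equation}
Two propertimes $\tau,\tau'$ cut the loop into two arcs. Let $S_1$ be the integral of $B$ along the arc running forward from $\tau'$ to $\tau$, let $S_2=S-S_1$, and set
\begin{equation}
J=\frac1{T^2}\iint d\tau d\tau'\,\E^{S_2-S_1}=\frac1{T^2}\iint d\tau d\tau'\cosh(S_1-S_2).\label{J}
\end{equation}
We claim that, for every planar field and every bounded functional $f$,
\begin{equation}
\bigl\la\E^{-\Phi}J\,f(\xi[x])\bigr\ra=\la f(x)\ra.\label{identity}
\end{equation}
In other words, $\lla\cdots\rra:=\la\E^{-\Phi}J\cdots\ra$ is a normalized average under which $\xi$ is a free loop.

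To prove this, first let $B$ be continuous. Discretize the loop by $n$ points with spacing $\epsilon=T/n$ and prescribed mean. The increments $\Delta_j=x_{j+1}-x_j$ range over the hyperplane $\Pi=\{\sum_j\Delta_j=0\}$. Put
\[
a_j=\int_0^1a(x_j+\theta\Delta_j)\,d\theta,\qquad\eta_j=\Delta_j+2\epsilon(a_j-\bar a).
\]
Then $\eta\in\Pi$. Moreover, $\sum_ja_j\Delta_j=\oint a\,dx=0$, so that
\begin{equation}
\sum_j\frac{\eta_j^2}{4\epsilon}=\sum_j\frac{\Delta_j^2}{4\epsilon}+\epsilon\sum_j(a_j-\bar a)^2.\label{square}
\end{equation}
In particular, the map $\Delta\mapsto\eta$ is proper.

The derivative $\partial\eta/\partial x$ is the compression to $\Pi$ of the cyclic bidiagonal matrix with entries $-r_j^-$ at $(j,j)$ and $r_j^+$ at $(j,j+1)$, where
\[
r_j^-=1-2\epsilon\frac{\partial a_j}{\partial x_j},\qquad r_j^+=1+2\epsilon\frac{\partial a_j}{\partial x_{j+1}}.
\]
The determinant of such a compression is $1/n$ times the sum of all cofactors. Each cofactor of a cyclic bidiagonal matrix is a single product, and for $r^\pm=1$ all cofactors are equal. Dividing by the zero-field value, we obtain the Jacobian of $\Delta\mapsto\eta$,
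\[
J_n=\frac1{n^2}\sum_{i=1}^n\sum_{j=i+1}^{i+n}\ \prod_{i<l<j}r_l^-\prod_{j\le l<i+n}r_l^+ .
\]
For $\epsilon B_{\max}<1$, it satisfies $0<J_n\le\E^{B_{\max}T}$. By Hadamard's theorem, a proper $C^1$ map of a Euclidean space with nonvanishing Jacobian is a diffeomorphism. Changing variables with Eq.~(\ref{square}) gives the lattice version of Eq.~(\ref{identity}).

Along a continuous loop, $r_l^\pm=1\pm\epsilon B(x_l)+o(\epsilon)$ uniformly in $l$, so $J_n\to J$. Bounded convergence proves Eq.~(\ref{identity}) for continuous $f$, and hence for measurable $f$. Jumps of $B$ are included by bounded approximation, since a Brownian loop spends zero time at any given point. This completes the proof.

Setting $f=1$ gives $\la\E^{-\Phi}J\ra=1$. Subtracting this from Eq.~(\ref{w}), we find the exact representations
\begin{equation}
w_{1/2}=\Bigl\la\!\!\Bigl\la\frac{\cosh S}{J}-1\Bigr\ra\!\!\Bigr\ra
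=\frac2{T^2}\iint d\tau d\tau'\,\bigl\la\E^{-\Phi}\sinh S_1\sinh S_2\bigr\ra.\label{spin}
\end{equation}
For $B\ge0$, the integrand is nonnegative. Furthermore, $S_1$ is at most $B_{\max}$ times the length of its arc. Hence $J\ge\E^S\int_0^1\E^{-2B_{\max}Tv}dv$, which yields
\begin{equation}
0\le\frac{\cosh S}{J}-1\le2B_{\max}T.\label{ratio}
\end{equation}

Now consider an edge, and let $h=\max\xi$. If $x$ does not enter the field, then $\xi=x$, $S=0$ and $J=1$. If it does, then at the minimum of $g$ we have $a(x)=\bar a>0$, and so $x>0$. Thus
\begin{equation}
h>-\min g\ge0\qquad\text{whenever $x$ enters the field.}\label{h}
\end{equation}
Together with Eq.~(\ref{ratio}), this gives
\begin{equation}
0\le w_{1/2}\le2B_{\max}T\,P(M>u).\label{bound1}
\end{equation}

\subsection{Loops that reach a distant field}\label{rooted}

For $m>0$, the relevant regime will be
\begin{equation}
T\to\infty,\qquad\kappa_T:=3d/T\to\kappa\in(0,\infty).\label{regime}
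\end{equation}
We follow the method of Pickands and Berman for Gaussian extremes \cite{Pickands,Berman} and condition on one point of the loop, $x(0)=z$. This average is written $\la\cdots\ra_z$. By Eq.~(\ref{unit}), $z$ has the density
\begin{equation}
\rho(z)=\rho_0\,\E^{-2\kappa_Tz-3z^2/T},\qquad\rho_0=\sqrt{\frac3{\pi T}}\,\E^{-3d^2/T}.\label{rho}
\end{equation}

Let $\beta$ be a two-sided Brownian motion with variance $2|\tau|$. For $|\tau|\le T/2$, put $t=|\tau|/T$ and $b(\tau)=\beta(\tau)-\tau[\beta(T/2)-\beta(-T/2)]/T$. Gaussian regression of the bridge $b$ on $\bar b$ represents the conditioned loop as
\begin{equation}
x(\tau)=z-6(z+d)\,t(1-t)+\zeta(\tau),\qquad\zeta=b-6t(1-t)\,\bar b.\label{cond}
\end{equation}
Here $|\zeta-\beta|\le8|\tau|\beta_*/T$, where $\beta_*=\max_{|\tau|\le T/2}|\beta|$. Three consequences will be needed. The constants $C,c>0$ below do not depend on $T$ or $z$.
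\begin{enumerate}
\item[(1)] Almost surely, $\beta_*/T\to0$. For fixed $z$, the loop therefore converges locally uniformly to
\[
x_\infty(\tau)=z+\beta(\tau)-2\kappa|\tau|.
\]
For large $T$, it also obeys $x\le z+\beta-\kappa|\tau|/2$. Its visits to the field are thus confined to a bounded interval independent of $T$. Integrals of $a$, $a^2$ and $B$ along the loop converge to those along $x_\infty$.
\item[(2)] For fixed $\tau_0$, $z<0$ and $T\ge12\tau_0$, we have $x\le z/2+\zeta$ on $|\tau|\le\tau_0$. The probability of entering the field within this interval is at most $C\E^{-cz^2}$.
\item[(3)] Every moment of $Y=\max_\tau(\zeta-\kappa_T|\tau|/4)$ is bounded uniformly in $T$. Indeed,
\[
0\le Y\le\max_\tau(\beta-\kappa_T|\tau|/8)+4\beta_*\one\{\beta_*>\kappa_TT/64\}.
\]
The first term has an exponential tail, and the moments of the second tend to zero.
\end{enumerate}

Averages along $x_\infty$ reduce to a scattering problem. Let $V$ be one of the potentials $sa^2$ with $0\le s\le1$, or $a^2\pm B$. In each case $H=-\partial^2+V\ge0$; for the last two this follows from $H=(\pm\partial+a)(\mp\partial+a)$. Since $x_\infty$ eventually leaves the field,
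\[
\E^{-\int_0^\infty V}=1-\int_0^\infty d\tau\,V(x_\infty(\tau))\,\E^{-\int_0^\tau V}.
\]
We remove the drift by the Cameron--Martin factor $\E^{-\kappa(x-z)-\kappa^2\tau}$ and apply the Feynman--Kac formula. The result is
\begin{equation}
\bigl\la\E^{-\int_0^\infty V(x_\infty)d\tau}\bigr\ra=\E^{\kappa z}\psi_V(z),\qquad
\psi_V=\E^{-\kappa z}-(H+\kappa^2)^{-1}V\E^{-\kappa z}.\label{FK}
\end{equation}
The integrals may be interchanged because $|V|\E^{-\kappa z}\in L^2$ and $H\ge0$. Thus $\psi_V$ is the solution of $\psi''=(\kappa^2+V)\psi$ that decays at $+\infty$ and has the form
\begin{equation}
\psi_V(z)=\E^{-\kappa z}-R_V\E^{\kappa z}\qquad(z\le0).\label{refl}
\end{equation}
We write $R$ for the reflection amplitude of $V=a^2$, and $\psi_\pm,R_\pm$ for $V=a^2\pm B$.

\section{Benchmark test:\\ homogeneous magnetic field}\label{bench}

The identity~(\ref{identity}) can be checked against Schwinger's result \cite{Schwinger}. For constant $B$, the Jacobian is the same for every loop:
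\[
J=\int_0^1dv\,\E^{BT(1-2v)}=\frac{\sinh BT}{BT}.
\]
The relation $\la\E^{-\Phi}J\ra=1$ then gives, without any further integration,
\begin{equation}
\la W\ra=\frac{BT}{\sinh BT},\qquad\la W_{\rm spin}\ra=BT\coth BT.
\end{equation}
These are the known values. In the direct spinor average, the second result requires a cancellation between exponentially large and small factors, which is the ``fermion problem'' of worldline numerics \cite{GL2,LMG,MH}. In the first form of Eq.~(\ref{spin}), every single loop yields the exact value.

\section{Magnetic-field diffusion: massive charges}\label{massive}

In this section, $B$ is an arbitrary edge. We first evaluate $w_0$ and $w_{1/2}$ in the regime~(\ref{regime}), and then integrate over $T$.

\subsection{Scalar loops}

Let $Q=\int a(x)^2d\tau$, so that $0\le\Phi=Q-(\int a\,d\tau)^2/T\le Q$. Multiply and divide $1-\E^{-\Phi}$ by $Q$, and use the invariance of the ensemble under propertime shifts. This gives
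\[
w_0=T\int_0^\infty dz\,\rho(z)\,a(z)^2\Bigl\la\frac{1-\E^{-\Phi}}{Q}\Bigr\ra_z .
\]
The quotient is at most one. By property (1), it converges to $\int_0^1ds\,\E^{-sQ_\infty}$, where $Q_\infty$ is the integral of $a^2$ along $x_\infty$. The two halves of $x_\infty$ are independent. Dominated convergence and Eq.~(\ref{FK}) therefore yield
\[
\frac{w_0}{T\rho_0}\to\int_0^1ds\int_0^\infty dz\,a^2\,\psi_{sa^2}^2 .
\]
The Wronskian of two of these solutions gives
\[
2\kappa\,(R_{sa^2}-R_{s'a^2})=(s-s')\int a^2\psi_{sa^2}\psi_{s'a^2}\,dz.
\]
The inner integral is thus $2\kappa\,dR_{sa^2}/ds$. Since $R_{V=0}=0$, we obtain
\begin{equation}
w_0\simeq2\kappa R\,T\rho_0,\qquad0<R<1.\label{w0}
\end{equation}
The upper bound on $R$ follows from $1-R=\psi_{a^2}(0)>0$.

\subsection{Spinor loops}

The spinor analogue of the amplitude $R$ would be $(R_++R_-)/2$, but this vanishes. The operator $\partial+a$ maps $\psi_-$ to a decaying solution for the potential $a^2+B$, as usual for supersymmetric partners \cite{CKS}. Comparison with Eq.~(\ref{refl}) shows that
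\begin{equation}
\psi_-'+a\psi_-=-\kappa\psi_+,\qquad\psi_+'-a\psi_+=-\kappa\psi_-,\qquad R_-=-R_+.\label{susy}
\end{equation}
The first nonvanishing term can be read from Eq.~(\ref{spin}). We will show that
\begin{equation}
w_{1/2}\simeq\frac K\kappa\,\rho_0,\qquad K:=\kappa\int_{-\infty}^\infty(\psi_--\psi_+)^2dz>0.\label{w1}
\end{equation}

Let ${\cal C}$ be the shortest closed propertime arc that contains all visits of $x$ to the field, and let $\Lambda$ be its length. We fix a large $\Lambda_0$ and treat three ranges of $\Lambda$. For the first two, we use the first form of Eq.~(\ref{spin}), in which $\xi$ is a free loop.

\medskip\noindent\emph{Range $\Lambda>T/2$.}
Every excursion interval $I$ of $x$ into $x<0$ is shorter than $T/2$. On $I$, the function $g$ is affine, and $x$ vanishes at both ends. Hence $-x=\xi_I-\xi$, where $\xi_I$ is the chord of $\xi$ over $I$. The center-of-mass condition then requires
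\[
Td\le\sum_I\int_I(\xi_I-\xi)\,d\tau.
\]
For a fixed finite family of disjoint arcs with $|I|\le T/2$, the right side is centered Gaussian with variance $\sum|I|^3/6\le T^3/24$. Its supremum over all such families is at most $2T\max|\xi+d|$, whose mean is $O(T^{3/2})$. By the Borell--TIS inequality, this range has probability at most $\exp[-12(d-C\sqrt T)^2/T]$. In view of Eq.~(\ref{ratio}), it contributes $o(\rho_0)$.

\medskip\noindent\emph{Range $\Lambda_0<\Lambda\le T/2$.}
Pairs $\tau,\tau'$ outside ${\cal C}$ give $J\ge(1-\Lambda/T)^2\cosh S$. Therefore
\begin{equation}
\frac{\cosh S}{J}-1\le\frac{6\Lambda}{T}\le\frac{6\Lambda^2}{T\Lambda_0}.\label{mid}
\end{equation}
Next we bound $\Lambda$ in terms of $\xi$. By Eq.~(\ref{h}), $g+h$ is nonnegative, and its mean is $h$. It rises with slope $2\bar a$ on an arc of length at least $T/2$, so $hT\ge\bar aT^2/4$. Since $\dot g\le2\bar a$ everywhere, it follows that $g\le2\bar aT\le8h$. Thus $x>0$ implies $\xi>-8h$. Consequently $\Lambda\le\Lambda'$, where $\Lambda'$ is the length of the shortest arc containing $\{\xi>-8h\}$.

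For a free loop $\xi$, we claim that
\begin{equation}
\bigl\la(1+\Lambda'^2)\,\one\{h>0\}\bigr\ra\le CT\rho_0.\label{tight}
\end{equation}
Cover the loop by at most $T+1$ unit intervals. By shift invariance, the left side is at most
\[
(T+1)\int dz\,\rho(z)\,\bigl\la(1+\Lambda'^2)\,\one\{\textstyle\max_{[0,1]}\xi>0\}\bigr\ra_z.
\]
For $z\ge-d/2$, Eq.~(\ref{cond}) gives $\xi(\tau)\le z+Y-\kappa_T|\tau|/4$. Hence $h\le z+Y$, and $\xi(\tau)>-8h$ forces $\kappa_T|\tau|<36(z+Y)$. For $z<-d/2$, we simply use $\Lambda'\le T\le C|z|$. In both cases $\Lambda'\le C(|z|+Y)$.

By properties (2) and (3) and the Cauchy--Schwarz inequality, the conditional average is at most $C(1+z^2)$ for $z\ge0$, and at most $C(1+z^2)\E^{-cz^2}$ for $z<0$. Integration against Eq.~(\ref{rho}) proves the claim. By Eqs.~(\ref{mid}) and (\ref{tight}), this range contributes at most $C\rho_0/\Lambda_0$, with $C$ independent of $\Lambda_0$.

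\medskip\noindent\emph{Range $\Lambda\le\Lambda_0$.}
Here we use the second form of Eq.~(\ref{spin}). Pairs $\tau,\tau'$ outside ${\cal C}$ contribute nothing. Pairs inside ${\cal C}$ contribute at most $2\Lambda_0^2T^{-2}\E^{B_{\max}\Lambda_0}P(\max x>0)$, which is $O(\rho_0/T)$ by Eq.~(\ref{tight}). For the mixed pairs, we shift the point inside ${\cal C}$ to $\tau=0$. They give
\begin{equation}
4\int dz\,\rho(z)\Bigl\la\Bigl(1-\frac\Lambda T\Bigr)\one\{0\in{\cal C},\,\Lambda\le\Lambda_0\}\,\E^{-\Phi}\sinh S_<\sinh S_>\Bigr\ra_z,\label{mixed}
\end{equation}
where $S_<$ and $S_>$ are the integrals of $B$ over the parts of ${\cal C}$ before and after $\tau=0$.

The quantity being averaged is bounded by $\E^{B_{\max}\Lambda_0}$, and property (2) controls the region $z<0$. By property (1) and the reverse Fatou lemma, the upper limit of (\ref{mixed}) divided by $\rho_0$ is at most
\[
4\int dz\,\E^{-2\kappa z}\Bigl\la\E^{-\int_0^\infty a^2}\sinh\int_0^\infty B\Bigr\ra^2=\int(\psi_--\psi_+)^2dz,
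\]
where Eq.~(\ref{FK}) has been used. Adding the three ranges and sending $\Lambda_0\to\infty$ gives the upper bound in Eq.~(\ref{w1}). For the lower bound, all contributions are nonnegative. We keep only (\ref{mixed}), with $\Lambda_0$ replaced by $T/4$, and apply Fatou's lemma. This proves Eq.~(\ref{w1}).

\subsection{Propertime integral}

Equations~(\ref{w0}) and (\ref{w1}) hold along every sequence~(\ref{regime}). The limits are therefore continuous in $\kappa$, and the convergence is locally uniform. The exponent $m^2T+3d^2/T$ has its minimum $2\sqrt3\,md$ at
\[
T_*=\sqrt3\,d/m,\qquad\text{where}\quad\kappa=\sqrt3\,m.
\]
For any $\varepsilon>0$, the range $|T/T_*-1|>\varepsilon$ is exponentially smaller than $\E^{-2\sqrt3md}$. This follows from Eqs.~(\ref{bound0}) and (\ref{bound1}), with $\delta$ in Eq.~(\ref{borell}) chosen small enough. Near $T_*$, Laplace's method gives
\[
\int dT\,T^{-q}\,\E^{-m^2T}\rho_0\simeq\frac{\sqrt3}{m}\,T_*^{-q}\,\E^{-2\sqrt3\,md}
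\]
for any fixed $q$. Inserting Eqs.~(\ref{w0}) and (\ref{w1}) into Eq.~(\ref{L}) now yields Eqs.~(\ref{main0}) and (\ref{main1}), with $R$ and $K$ evaluated at $\kappa=\sqrt3\,m$.

\subsection{Amplitudes for the step}

For $B=B_0\theta(x)$, the three potentials are $B_0^2x^2+\sigma B_0$ on $x>0$, with $\sigma=0,\pm1$. The decaying solutions are parabolic cylinder functions. Their values at the origin \cite{DLMF} give
\[
-\frac{\psi'(0)}{\psi(0)}=2\sqrt{B_0}\;\frac{\Gamma(\frac{3+\sigma}4+\nu)}{\Gamma(\frac{1+\sigma}4+\nu)},\qquad\nu=\frac{\kappa^2}{4B_0}=\frac{3m^2}{4B_0}.
\]
By Eq.~(\ref{refl}), this equals $\kappa(1+R_V)/(1-R_V)$. Hence
\begin{equation}
R=\frac{\Gamma(\frac34+\nu)-\sqrt\nu\,\Gamma(\frac14+\nu)}{\Gamma(\frac34+\nu)+\sqrt\nu\,\Gamma(\frac14+\nu)},\qquad
R_+=\frac{\Gamma(1+\nu)-\sqrt\nu\,\Gamma(\frac12+\nu)}{\Gamma(1+\nu)+\sqrt\nu\,\Gamma(\frac12+\nu)}.\label{Rstep}
\end{equation}

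To find $K$, let $\chi=\psi_--\psi_+$. Equation~(\ref{susy}) gives $\chi'=\kappa\chi-a(\psi_-+\psi_+)$. Multiplying by $\chi$ and integrating over the line, we get $K=\int a(\psi_-^2-\psi_+^2)\,dz$. On $z>0$, we also have
\[
\bigl[\psi_\pm'^2-(\kappa^2\pm B_0+B_0^2z^2)\psi_\pm^2\bigr]'=-2B_0\,a\psi_\pm^2 .
\]
Integration gives $\int a\psi_\pm^2\,dz=8\nu R_\pm\mp\frac12(1-R_\pm)^2$. With $R_-=-R_+$, we arrive at
\begin{equation}
K=1+R_+^2-16\,\nu R_+.\label{Kstep}
\end{equation}

In strong fields, $R\to1$ and $K\to2$. In weak fields, Stirling's series gives
\begin{equation}
R\simeq\frac{B_0^2}{72\,m^4},\qquad K\simeq\frac{B_0^2}{12\,m^4}.\label{weak}
\end{equation}
As a check, the Born approximation to Eq.~(\ref{FK}) gives $R\simeq B_0^2/8\kappa^4$ and $K\simeq3B_0^2/4\kappa^4$, in agreement with Eq.~(\ref{weak}).

\section{Magnetic-field diffusion: massless charges}\label{massless}

For $m=0$, the substitution $T=d^2/u^2$ turns the integral in Eq.~(\ref{L}) into
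\begin{equation}
\int_0^\infty\frac{dT}{T^{D/2+1}}\,w=\frac2{d^D}\int_0^\infty du\,u^{D-1}\,w.\label{scal}
\end{equation}
We therefore need the limit $T\to\infty$ at fixed $u$. In this section, we rescale loops to unit propertime. Their center is then $-u$, and $a$ is replaced by $a_T(x)=\sqrt T\,a(\sqrt Tx)$. For an edge, $a_T$ vanishes on $x\le0$ and tends to infinity on $x>0$.

\subsection{Scalar loops}

If $M>u$, the loop spends positive fractions $f_1$ and $f_2$ of its time in $x<0$ and in $x>\varepsilon$, for some $\varepsilon>0$. Then $\Phi\ge f_1f_2\,a_T(\varepsilon)^2\to\infty$. Hence $w_0\to P(M>u)$, and Eq.~(\ref{bound0}) permits dominated convergence. For every edge, we obtain
\begin{equation}
\cL_0\simeq-\frac{2\la M^D\ra}{D\,(4\pi)^{D/2}}\,\frac1{d^D}.\label{L0}
\end{equation}
This is the worldline density of a Dirichlet wall. By Eq.~(\ref{bound0}), its modulus also bounds $|\cL_0|$ at every distance, mass and field strength.

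\subsection{Spinor loops}

We now assume in addition that $B$ is nondecreasing, as it is for the step. Then $a_T$ is convex. Split
\begin{equation}
w_{1/2}=\la\E^{-\Phi}\sinh S\ra-\la1-\E^{-\Phi-S}\ra.\label{split}
\end{equation}
The second average behaves exactly like $w_0$: it is bounded by $P(M>u)$ and converges to it.

For the first average, we invert the Nicolai map. With $\xi=-u+y$ and $k=\bar a_T$, Eq.~(\ref{map}) reads
\begin{equation}
\dot x=\dot y+2k-2a_T(x).\label{ode}
\end{equation}
This is an ordinary differential equation for $x-y$. Fix $y$ and any $k>0$. Large negative and positive constant values of $x-y$ are sub- and supersolutions, so a periodic solution $x_k$ exists. It is unique, because two periodic solutions are ordered and have the same mean $\bar a_T=k$.

By comparison, $x_k$ increases strictly with $k$. It is also concave in $k$, because a convex combination of solutions is a subsolution. Thus $U_T(k)=-\bar x_k$ is decreasing and convex.

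Next, define
\begin{equation}
X_k(t)=\sup_{s\ge0}\,[\,y(t-s)-y(t)-2ks\,].\label{X}
\end{equation}
Its mean $\bar X_k$ is convex in $k$ and decreases from $\bar X_0=M$ to zero. We have
\begin{equation}
-X_k\le x_k\le-X_k+\max x_k .\label{sandwich}
\end{equation}
The upper bound follows by integrating Eq.~(\ref{ode}) with $a_T\ge0$. For the lower bound at a time when $x_k<0$, integrate from the preceding zero of $x_k$.

Moreover, $\max x_k\to0$ as $T\to\infty$. Indeed, suppose that $x_k(t_0)\ge2\varepsilon$. Since $a_T\geq0$, we then have $x_k\ge\varepsilon$ on a preceding interval whose length $s_0$ depends only on $\varepsilon$, $k$ and $y$. This implies $k\ge s_0a_T(\varepsilon)$, which is impossible for large $T$. Consequently, $U_T(k)\le\bar X_k$ and $U_T(k)\to\bar X_k$.

For $u>0$, let $k_T(u)$ and $k_\infty(u)$ be the inverse functions of $U_T$ and $\bar X_k$, continued by zero for large $u$. They are convex and nonincreasing, with $k_T\le k_\infty$ and $k_T\to k_\infty$.

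The derivative $v=\partial_kx_k$ is the periodic solution of $\dot v=2-2a_T'(x)v$. Its mean is
\[
\bar v=\frac{2\iint dt\,dt'\,\E^{-2S_1}}{1-\E^{-2S}}=\frac J{\sinh S}.
\]
Jumps of $a_T'$ do not affect this differentiation, since the loop almost surely spends zero time at them. For $M>u$, we thus have $\sinh S/J=-k_T'(u)$. For $M<u$, both sides vanish by Eq.~(\ref{h}). The identity~(\ref{identity}) now gives
\begin{equation}
\la\E^{-\Phi}\sinh S\ra=\lla\sinh S/J\rra=\la-k_T'(u)\ra,\label{index}
\end{equation}
where the last average is over free unit loops $y$.

By convexity, $k_T'\to k_\infty'$ for almost every $u$, and $0\le-k_T'(u)\le2k_\infty(u/2)/u$. This bound is integrable against $u^{D-1}du$ and the loop average, provided that $\mu_{D-1}$ is finite, where
\begin{equation}
\mu_j:=\int_0^\infty dk\,\la\bar X_k^{\,j}\ra=\int_0^\infty du\,u^j\la-k_\infty'(u)\ra.
\end{equation}
We verify this below for $D\ge3$. Dominated convergence in Eqs.~(\ref{scal}) and (\ref{split}) then yields
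\begin{equation}
\cL_{1/2}\simeq-\frac N{(4\pi)^{D/2}}\Bigl(\mu_{D-1}-\frac{\la M^D\ra}D\Bigr)\frac1{d^D}.\label{L1}
\end{equation}

\subsection{Evaluation of the coefficients}

We use the following known path transformation \cite{CJ,BCP}. Let $X$ be a Brownian motion of variance $2\tau$ minus its running minimum, and stop it at the time $\tau_\ell$ when that minimum reaches $-\ell$. The density of $\tau_\ell$ is
\[
q_\ell(T)=\ell\,(4\pi T^3)^{-1/2}\,\E^{-\ell^2/4T}.
\]
Conditioned on $\tau_\ell=T$, the path $X$ has the law of $\sqrt T\,X_k(\tau/T)$ with $k=\ell/(2\sqrt T)$, up to a random cyclic shift. In particular, its area has the law of $T^{3/2}\bar X_k$.

The Laplace transform of this area is also known \cite{CL}; we recall the short derivation. Let $\phi$ be the decaying Airy solution of $\phi''=(E+\gamma x)\phi$, and put $\lambda=-\phi'(0)/\phi(0)$. If $\ell_\tau$ is minus the running minimum, then
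\[
\phi(X_\tau)\exp\Bigl[\lambda\ell_\tau-\int_0^\tau(E+\gamma X)\Bigr]
\]
is a bounded martingale up to $\tau_\ell$. Optional stopping gives
\begin{equation}
\int_0^\infty dT\,q_\ell(T)\,\E^{-ET}\bigl\la\E^{-\gamma T^{3/2}\bar X_k}\bigr\ra=\E^{-\ell\lambda}.\label{laplace}
\end{equation}
The Riccati equation $\gamma\,\partial_E\lambda=\lambda^2-E$ fixes the asymptotic series
\[
\lambda\sim\sum_{j\ge0}c_j\gamma^jE^{(1-3j)/2},\qquad
c_0,\dots,c_4=1,\ \tfrac14,\ -\tfrac5{32},\ \tfrac{15}{64},\ -\tfrac{1105}{2048}.
\]

Take the coefficient of $\gamma^j$ in Eq.~(\ref{laplace}), denoted by $[\gamma^j]$, for $j\ge1$. Dividing by $\ell$ and sending $\ell\to0$ gives
\begin{equation}
\la M^j\ra=\frac{(-1)^{j+1}j!\,\sqrt{4\pi}\,c_j}{\Gamma(\frac{3j-1}2)},\qquad\la M^3\ra=\frac{15\sqrt\pi}{32},\qquad\la M^4\ra=\frac{221}{252}.\label{moments}
\end{equation}
Up to normalization, these are the known moments of the Airy distribution \cite{Darling,MC}.

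To obtain $\mu_j$, we instead set $E=1+p^2$, multiply by $\E^{p\ell}/\ell$, and integrate over $\ell>0$ and real $p$. The left side has a fixed sign, so the order of integration is immaterial. The $p$ integral cancels the Gaussian in $q_\ell$, and $d\ell=2\sqrt T\,dk$. We find
\begin{equation}
\mu_j=\frac{(-1)^{j+1}j!}{\Gamma(\frac{3j-1}2)}\int_{-\infty}^\infty dp\;[\gamma^j]\ln(\lambda-p).
\end{equation}
Put $\omega=\sqrt{1+p^2}$ and use $(\omega-p)^{-1}=\omega+p$. The integrand is then a combination of terms $(\omega+p)^i\omega^{i-3j}$ with $1\le i\le j$. It is $O(\omega^{-j})$, which shows that $\mu_j<\infty$ for $j\ge2$. For $j=2$ and $j=3$, the parts even in $p$ are
\[
-\frac1{16\omega^2}-\frac1{8\omega^4}\qquad\text{and}\qquad\frac1{48\omega^3}+\frac1{16\omega^5}+\frac{25}{128\omega^7}.
\]
Their integrals are $-\pi/8$ and $1/3$, so that
\begin{equation}
\mu_2=\frac{\sqrt\pi}3,\qquad\mu_3=\frac13.\label{mu}
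\end{equation}
Inserting Eqs.~(\ref{moments}) and (\ref{mu}) into Eqs.~(\ref{L0}) and (\ref{L1}) gives the four laws~(\ref{main2}).

\section{Conclusion and Outlook}\label{concl}

The magnetic-field diffusion discovered in \cite{GL} is confirmed: the action density is nonzero at every distance from the step. Its asymptotic law, however, differs from the fit~(\ref{fit}) in three respects.

First, the diffusion depth of massive charges is exactly
\[
l=\frac1{2\sqrt3\,m}\approx\frac{0.289}m,
\]
to be compared with the large-mass estimate $0.31/m$ of \cite{GL}. The exponent contains no term proportional to $\sqrt{B_0}$. A power-law prefactor does add to the logarithmic slope measured in a finite window, which may explain that term in the fit. We have not reanalyzed the data, and offer this only as an interpretation.

Second, massless charges have no finite diffusion depth. At large distances, a scalar loop sees the field as a Dirichlet wall. A spinor loop sees in addition the contribution~(\ref{index}), which is the difference between the two spin orientations.

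Third, the nonperturbative character inferred in \cite{GL} from the $\sqrt{B_0}$ in the exponent does not persist for $m>0$. By Eq.~(\ref{weak}), the tail is already present at second order in the field, with the same exponent. For $m=0$, the tail is nonperturbative in a different sense, since its coefficient does not depend on the charge at all.

For four-dimensional spinor QED, the assumption of \cite{GL} that the diffusion is confined to the Compton scale is now established for this density. The spinor tail is in fact smaller than the scalar one by a factor of order $1/(md)$.

These results have definite limits. They give the leading behavior for $d\to\infty$ at fixed mass and field, without a rate for the corrections. The massless spinor law has been proved for nondecreasing profiles, and the other three laws for all edges. An action density is also defined only up to total derivatives. Our constants, including $2\sqrt3$, refer to the center-of-mass prescription used in \cite{GL}.

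Finally, Eq.~(\ref{spin}) may be useful in its own right. For any planar field of one sign, it gives $\la W\ra\le1\le\la W_{\rm spin}\ra$ at every point. It also expresses $\la W_{\rm spin}\ra$ as the average of a quantity between $1$ and $1+2B_{\max}T$, so that no exponential cancellation remains. Whether a similar map exists for fields depending on two coordinates is an open question.

\end{document}
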